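\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rqe}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Sharp bounds on test-sets\\ for $k$-power-freeness of uniform morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richomme and Wlazinski proved that, for $k\geq 3$, the $k$-power-freeness of a
uniform morphism on $n$ letters can be tested on words of length at most
$k(n+1)+1$. For $n\geq3$, we show that length $\ceil{k(n+1)/2}$ is enough and
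that length $\ceil{kn'/2}$ is needed, where $n'$ is the largest odd integer not
exceeding $n$. The lower bound is the exact value when $k\geq n+3$ and when
$n=3$. The upper bound is the exact value for $k=3$ and infinitely many $n$.
\end{abstract}

\section{Introduction}

Since the work of A.~Thue \cite{Thu1912}, morphisms have been the usual way to
build words without repetitions (see \cite{Lot1983} and the survey
\cite{GH2008}). A morphism is $k$-power-free if it sends $k$-power-free words to
$k$-power-free words. As this condition involves infinitely many words, one
looks for a finite set of words, called a test-set, on which it is enough to
check it.

Squares are well understood \cite{Bra1983,Cro1982}. In particular, words of
length 3 suffice for uniform morphisms, whatever the alphabet. For $k\geq3$,
D.~Bean, A.~Ehrenfeucht and G.~McNulty \cite{BEM1979} showed that length $k+1$
suffices if no image of a letter occurs non-trivially in the image of a word.
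Without any hypothesis on the morphism, finite test-sets exist on two letters
\cite{Wla2001} but not on three or more \cite{RW2002}.

For uniform morphisms, the binary case was studied by V.~Ker\"anen
\cite{Ker1986}, and M.~Leconte \cite{Lec1985} obtained the bound $3k+5$ on three
letters. G.~Richomme and F.~Wlazinski \cite{RW2007} then gave a finite test-set
on every alphabet. On $n$ letters, its words have length at most $k(n+1)+1$.
They observed that this bound is not optimal in most of the known binary and
ternary cases. Their reduction technique was later used to compare different
exponents \cite{Wla2016,Wla2017} but, to our knowledge, their bound has remained
the best one for arbitrary $n$.

The aim of this paper is to find how long the test words must be. We prove that
\textit{the optimal length is $kn/2$, up to an error of at most $(k+1)/2$}
(Theorem~\ref{main}). We also compute it exactly when $k\geq n+3$, when $n=3$,
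and for cubes on infinitely many alphabets.

We start from the idea of \cite{RW2007}: a repeated letter allows one to shorten
a $k$-power. Our approach differs on two points. Firstly, the reduction of
\cite{RW2007} applies to a letter repeated within one period. We add a reduction
for a letter that occurs in two consecutive periods. It reassembles $k$ pieces
of the word in reverse order, and it accounts for the factor 2. Secondly, we
minimize the period of the power and not the length of the word. This lets us
ignore the powers that a reduction may create in the preimage, which cause a
long case analysis in \cite{RW2007} when $k=3$.

The results are stated in Section~\ref{secMain}, the tools are developed in
Section~\ref{secTools}, and Sections~\ref{secProof1} to~\ref{secProof3} contain
the proofs.

\section{Notations and main definitions}

We follow \cite{Lot1983} for basic notions. A \textit{$k$-power} is a word $u^k$
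with $u$ non-empty, and its \textit{period} is the length of $u$. A word is
\textit{$k$-power-free} if none of its factors is a $k$-power. A non-empty word
is \textit{primitive} if it is not a $j$-power for any $j\geq2$. We write
$u^\omega$ for $uuu\cdots$, and $\{x\}$ for the fractional part of a real $x$.

We use the theorem of Fine and Wilf in the following form.

\begin{prop}[\cite{FW1965,Lot1983}]\label{FW}
If a word has period $p$ on an interval $J$ and period $p'$ on an interval $J'$,
and if $J\cap J'$ has length at least $p+p'$, then it has period $\gcd(p,p')$ on
$J\cup J'$.
\end{prop}

A morphism $f:A^*\to B^*$ is \textit{$L$-uniform} if $|f(a)|=L$ for all $a\in A$,
and \textit{uniform} if this holds for some $L$. The case $L=0$ being trivial,
we assume $L\geq1$. The word $f(w)$ is a product of \textit{blocks}, which are
the images of the letters of $w$. We say that $f$ is \textit{$k$-power-free up
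to $\ell$} if $f(w)$ is $k$-power-free for each $k$-power-free word $w$ with
$|w|\leq\ell$, and \textit{$k$-power-free} if this holds for all $\ell$.

A set $T\subseteq A^*$ is a \textit{test-set} if the $k$-power-free uniform
morphisms on $A$ are exactly the uniform morphisms $f$ for which all words of
$f(T)$ are $k$-power-free. The alphabet $B$ is arbitrary.

\section{Main results}\label{secMain}

From now on $k\geq3$, the alphabet $A$ has $n\geq3$ letters, and $n'$ is the
largest odd integer such that $n'\leq n$. Let $\ell_{k,n}$ be the least integer
$\ell$ such that every uniform morphism on $A$ that is $k$-power-free up to
$\ell$ is $k$-power-free. The identity morphism shows that a test-set contains
only $k$-power-free words. So $\ell_{k,n}$ is also the least possible length of
a longest word in a test-set. The bound of \cite{RW2007} reads
$\ell_{k,n}\leq k(n+1)+1$.

\begin{theorem}\label{main}
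For all $k\geq3$ and $n\geq3$,
\[
\left\lceil\frac{kn'}{2}\right\rceil\ \leq\ \ell_{k,n}\ \leq\
\left\lceil\frac{k(n+1)}{2}\right\rceil .
\]
\end{theorem}

Each of the two bounds is attained infinitely often.

\begin{theorem}\label{exact}
If $k\geq n+3$ or $n=3$, then $\ell_{k,n}=\ceil{kn'/2}$.
\end{theorem}

\begin{theorem}\label{cubes}
If $n\equiv1\pmod{12}$ and $n\geq97$, then $\ell_{3,n}=3(n+1)/2$.
\end{theorem}

In particular, Leconte's bound $3k+5$ is replaced by the optimal one.

\begin{cor}
A uniform morphism on three letters is $k$-power-free if and only if it is
$k$-power-free up to $\ceil{3k/2}$. No smaller bound has this property.
\end{cor}

\section{Tools}\label{secTools}

Let $f:A^*\to B^*$ be $L$-uniform. In this section, and in the proofs of the
upper bounds, \textit{lengths and periods of words over $B$ are measured in
units of $L$}. Thus they are multiples of $1/L$, and a block has length 1. The
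cuts between consecutive letters of a bi-infinite word $U$ over $B$ are indexed
by $\frac1L\Z$, and $U[x,y]$ is the factor between the cuts $x$ and $y$. If
$w=w_0\cdots w_{N-1}$, we place $f(w)$ so that $f(w_i)$ occupies $[i,i+1]$.

\subsection{ps-morphisms}

We call $f$ a \textit{ps-morphism} if, for every letter $a$ and every
factorization $f(a)=xy$, either $x$ is a prefix of no $f(b)$ with $b\neq a$, or
$y$ is a suffix of no $f(c)$ with $c\neq a$. Such a morphism is injective. The
first part of the next lemma is due to Ker\"anen and Leconte
\cite{Ker1986,Lec1985}. The second is essentially the lemma on synchronized
powers of \cite{RW2007}.

\begin{lemma}\label{ps}
\begin{enumerate}
\item If $f$ is $k$-power-free up to $k+1$, then $f$ is a ps-morphism.
\item If $f$ is a ps-morphism and $w$ is $k$-power-free, then no $k$-power in
$f(w)$ has an integer period.
\end{enumerate}
\end{lemma}

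\begin{proof}
1. If $f(a)=xy$, $f(b)$ starts with $x$ and $f(c)$ ends with $y$, where
$b,c\neq a$, then the image of the $k$-power-free word $ca^{k-1}b$ contains
$(yx)^k$.

2. Suppose that a $k$-power of integer period $j$ occupies $[\alpha,\alpha+kj]$.
We may assume $0\leq\alpha<1$. By injectivity, $w_i=w_{i+j}$ whenever both blocks
lie in the power. If $\alpha=0$, then $w$ starts with a $k$-power. Otherwise let
$a=w_j$. The block $f(a)$ shares its prefix of length $\alpha$ with $f(w_{kj})$
and its suffix of length $1-\alpha$ with $f(w_0)$. So $w_0=a$ or $w_{kj}=a$, and
$w_0\cdots w_{kj-1}$ or $w_1\cdots w_{kj}$ is a $k$-power.
\end{proof}

\subsection{Tilings of $k$-powers}

A bi-infinite word $Z$ is \textit{tiled} on $[x,y]$ if it agrees on $[x,y]$ with
a bi-infinite word that has an element of $f(A)$ on each interval $[j,j+1]$,
$j\in\Z$. Then $Z[x,y]$ is a factor of the image of some word. Two tilings can be
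cut and joined at an integer, which gives the following lemma.

\begin{lemma}\label{glue}
If $Z$ is tiled on two closed intervals that have an integer in common, then it
is tiled on their union.
\end{lemma}

\begin{definition}
A number $p>0$ is a \textit{skew period} of $f$ if $p\notin\Z$ and some
$p$-periodic bi-infinite word is tiled on an interval of length
$\max(kp,\,p+1)$.
\end{definition}

This length is $kp$ as soon as $p\geq1/2$. Note that the letters used in the
tiling are not required to form a $k$-power-free word.

\begin{definition}
A \textit{repetition of period $p$} is a triple $(w,U,I)$ where
$w=w_0\cdots w_{N-1}$, $I=[\alpha,\omega]$, and $U$ is a $p$-periodic bi-infinite
word that agrees with $f(w)$ on $I$, with
\[
0\leq\alpha<1,\qquad \omega=\alpha+kp,\qquad N-1<\omega\leq N .
\]
The letters $w_1,\ldots,w_{N-2}$ are its \textit{inner} letters. We set
$\Lambda=N-1-(k-2)p$.
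\end{definition}

A $k$-power in an image gives a repetition, once the letters whose blocks do not
meet it are removed. We always have $kp\leq N<kp+2$ and $[1,N-1]\subseteq I$.

\begin{lemma}\label{fold}
Let $(w,U,I)$ be a repetition of period $p$, let $d\neq p$ be an integer and let
$p'=|p-d|$. Suppose that $U$ has period $p'$ on an interval $K$ of length at least
$p'$, and let $Z$ be the $p'$-periodic word that agrees with $U$ on $K$. Then, for
every $s\in\Z$, the word $Z$ is tiled on $\bigl((K+sp)\cap I\bigr)-sd$.
\end{lemma}

\begin{proof}
If $[x,y]\subseteq K+sp$, then
$U[x,y]=U[x-sp,y-sp]=Z[x-sp,y-sp]=Z[x-sd,y-sd]$, because $sp-sd=\pm sp'$.
Moreover $U$ is tiled on $I$ and $sd$ is an integer.
\end{proof}

The interval $K+sp-sd$ is $K+sp'$ if $d<p$, and $K-sp'$ if $d>p$. So the
translates of $K$ keep their order in the first case and are reversed in the
second.

\subsection{Reduction of a $k$-power}

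Case~(a) below is a cyclic form of the Reduction Lemma of \cite{RW2007}.
Cases~(b) and~(c) use the reversed order.

\begin{lemma}[Reduction lemma]\label{reduc}
Let $(w,U,I)$ be a repetition of non-integer period $p>1$, with two equal inner
letters $w_i=w_{i+d}$, $d\geq1$. Then $p'=|p-d|$ is a skew period in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] $d<p$;
\item[\rm(b)] $d>p$, and $i$ and $i+d$ belong to $(sp,\,sp+\Lambda]$ for some
$s\in\Z$;
\item[\rm(c)] $p<d\leq\min(p+1,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U[i,i+1]=U[i+d-p,\,i+d-p+1]$. So $U$ has period $p'$ on
$K=[t,\,t+p'+1]$, where $t=\min(i,\,i+d-p)$. This remains true if we add a multiple
of $p$ to $t$. Once $t$ is chosen, $Z$ denotes the word of Lemma~\ref{fold}.

\smallskip
(a) Choose $t$ with $t\leq\alpha<t+p$. The length of $K$ is $p-d+1\leq p$, so
$K+sp\subseteq I$ for $1\leq s\leq k-1$. Hence $Z$ is tiled on the corresponding
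intervals $K+sp'$. Two consecutive ones overlap on length 1, so $Z$ is tiled on
\[
J=[t+p',\,t+kp'+1]
\]
by Lemma~\ref{glue}. If $p'\leq1$, the length $(k-1)p'+1$ of $J$ is sufficient.

Assume $p'>1$, and let $\beta$ be the point of $[t+1,t+p']$ nearest to $\alpha$.
If $\beta<t+p'$, then $\alpha\leq\beta$, and Lemma~\ref{fold} with $s=0$ shows
that $Z$ is tiled on $[\beta,\,t+p'+1]$. If $\beta>t+1$, then $\beta\leq\alpha$,
and $s=k$ shows that $Z$ is tiled on $[t+kp',\,\beta+kp']$. Each of these
intervals overlaps $J$ on length at least 1. In all cases $Z$ is tiled on
$[\beta,\,\beta+kp']$.

\smallskip
(b) and (c). In Case~(b), let $j=k$ and $t=i-sp$. In Case~(c), let $j=k-1$ and
choose $t$ in $(0,p]$. As $d=p+p'$, the definition of $\Lambda$ gives in both cases
\begin{equation}\label{room}
t>0\qquad\mbox{and}\qquad t+(j-1)p+p'\leq N-1 .
\end{equation}
For $0\leq s<j$, the word $Z$ is tiled on $J_s=((K+sp)\cap I)-sd$, which is a
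subinterval of $K-sp'$. For $0\leq s<j-1$, consider the integer $c=\ceil{t-sp'}$.
We have
\[
c+sd=\ceil{t+sp}\in K+sp,\qquad c+(s+1)d=\ceil{t+(s+1)p+p'}\in K+(s+1)p,
\]
and both numbers lie in $[1,N-1]$ by~(\ref{room}). So $c\in J_s\cap J_{s+1}$.

By~(\ref{room}) and $p>1$, the right end of $K$ and the left end of $K+(j-1)p$
also lie in $I$. Lemma~\ref{glue} now shows that $Z$ is tiled on
$[t-(j-1)p',\,t+p'+1]$, which has length $jp'+1$. This is sufficient, since
$j=k$ in Case~(b) and $p'\leq1$ in Case~(c).
\end{proof}

\subsection{Powers in the reduced word}

A reduction does not have to produce a $k$-power-free word. The next proposition
shows that this does not matter. The use of primitivity and of
Proposition~\ref{FW} in its proof comes from \cite{RW2007}.

\begin{prop}\label{noskew}
Let $q>1$. If no image of a $k$-power-free word contains a $k$-power of period
less than $q$, then $f$ has no skew period less than $q$.
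\end{prop}

\begin{proof}
Suppose that the least skew period $p$ is less than $q$. Let
$\mu=\max(kp,p+1)$, so that $\mu<kq$. There is a word $w$ whose image has a
factor $z$ of period $p$ and length $\mu$ that meets every block. Thus
$|w|<\mu+2$. By hypothesis $w$ is not $k$-power-free. Let $v^k$ be a shortest
$k$-power in $w$ and let $j=|v|$. Then $j<q+2/k<2q$, and $v^{k-1}$ is
$k$-power-free.

The word $f(v)$ is primitive. Otherwise $f(v^{k-1})$ would contain a $k$-power of
period at most $j/2<q$.

Assume $j<p$. Then $p>1$ and $|w|\geq kp>kj$, so $v^k$ does not contain both the
first and the last letter of $w$. As $kj-1\geq j+1$, it contains two equal inner
letters at distance $j$. By Lemma~\ref{reduc}(a), $p-j$ is a skew period, against
the choice of $p$.

So $j>p$. We claim that $z$ and $f(v^k)$ overlap on length at least $j+p$. If
$j\geq2$, the overlap exceeds $kj-2\geq2j$. If $j=1$ and $w\neq v^k$, it exceeds
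$k-1\geq2$. If $j=1$ and $w=v^k$, it is $\mu\geq1+p$. By Proposition~\ref{FW},
$f(v)$ has period $\gcd(j,p)$, a proper divisor of $j$. This contradicts the
primitivity of $f(v)$.
\end{proof}

\begin{rqe}
It follows that a $k$-power-free uniform morphism has no skew period at all. The
example in Section~4.5 of the arXiv version of \cite{RW2007} seems to say the
opposite, but its morphism is not cube-free: the image of $12344566789$ contains
$(0123401256789234)^3$. That example is only an illustration in \cite{RW2007}.
\end{rqe}

\section{Proof of Theorem~\ref{main}}\label{secProof1}

\subsection{The lower bound}

Here lengths have their usual meaning. Let $f(a)=a\,(a+1)$ for $a\in\Z/n'\Z$. If
$n$ is even, send the remaining letter to $xy$, where $x$ and $y$ are two new
letters. This morphism is 2-uniform. It is a ps-morphism, since an image of a
letter is determined by its first letter and also by its last letter.

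Let $w$ be $k$-power-free and let $u^k$ be a factor of $f(w)$. By Lemma~\ref{ps},
$|u|$ is odd. As $k\geq3$, each factor of length 2 of $u^\omega$ has two
occurrences in $u^k$ at distance $|u|$, and one of them is a block. No block
starts with $y$, so $u$ contains neither $y$ nor $x$. Hence the letters of
$u^\omega$ increase by 1 at each step, and $n'$ divides $|u|$. This gives
$|w|\geq\ceil{kn'/2}$.

Conversely, let $w$ be the word $0\,2\,4\cdots$ of length $\ceil{kn'/2}$. Since
$n'$ is odd, the distance between two equal letters of $w$ is a multiple of $n'$.
So $w$ is $k$-power-free, while $f(w)$ starts with $(0\,1\cdots(n'-1))^k$. Thus
$\ell_{k,n}\geq\ceil{kn'/2}$.

\subsection{The upper bound}\label{secUpper}

Let $f$ be a uniform morphism on $A$ that is $k$-power-free up to $k+1$ but is not
$k$-power-free.

\medskip\noindent
\textit{Choice 1}: $q$ is the least period of a $k$-power that occurs in the image
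of a $k$-power-free word.

\medskip\noindent
\textit{Choice 2}: $w$ is a shortest $k$-power-free word whose image contains a
$k$-power of period $q$.

\medskip
We obtain a repetition $(w,U,I)$ of period $q$, and we keep the notations $N$,
$\alpha$, $\omega$ and $\Lambda$. Since $k+1\leq\ceil{kn'/2}\leq\ceil{k(n+1)/2}$,
the upper bounds in Theorems~\ref{main} and~\ref{exact} will follow from the same
bounds on $N$.

\begin{fact}\label{f1}
The number $q$ is greater than 1 and is not an integer. No skew period is less
than $q$. The word $U$ contains no $k$-power of period less than $q$ and of length
at most $(k-1)q$.
\end{fact}

Indeed, a $k$-power of period at most 1 meets at most $k+1$ blocks, so $q>1$.
Lemma~\ref{ps} and Proposition~\ref{noskew} then apply. Finally, every factor of
$U$ of length at most $(k-1)q$ occurs in $I$.

\begin{fact}\label{f2}
Let $0\leq s\leq k-3$. Two letters of $w$ are different if their indices are
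distinct, belong to $(sq,\,sq+\Lambda]$ and differ by less than $2q$.
\end{fact}

These letters are inner, since $sq+\Lambda\leq N-1-q$. If they were equal and at
distance $d$, Case~(a) or~(b) of Lemma~\ref{reduc} would give the skew period
$|q-d|<q$.

\medskip
Assume now, for a contradiction, that $N\geq k(n+1)/2+1$.

\begin{fact}\label{f3}
We have $n=2m-1$, $N=km+1$ and $q=m+r$, where $m$ is an integer and
$0<kr\leq1-\alpha$. Moreover $w_0=w_d$ for some $d$ with $1\leq d\leq n$.
\end{fact}

\begin{proof}
From $kq>N-2$ we get $2q>n$. By Fact~\ref{f2}, for $0\leq s\leq k-3$ the interval
$(sq,\,sq+\Lambda]$ contains at most $n$ integers. In other words,
\begin{equation}\label{window}
\{sq\}+\Lambda<n+1\qquad(0\leq s\leq k-3).
\end{equation}
For $s=0$ this gives $(k-2)q>N-n-2\geq(k-2)(n+1)/2$. So $\theta=2q-n-1$ is
positive. Since $N\geq kq$, we have $\Lambda\geq2q-1=n+\theta$, and
(\ref{window}) gives $\{sq\}+\theta<1$. Therefore
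\[
\floor{q}=\floor{(n+1)/2},\qquad
\floor{(s+2)q}=\floor{sq}+n+1\quad(0\leq s\leq k-3),
\]
and so $\floor{(k-3)q}\leq(k-3)(n+1)/2$.

For $s=k-3$, the interval is $((k-3)q,\,N-1-q]$. It contains
$N-1-\ceil{q}-\floor{(k-3)q}$ integers. Hence
\[
N\ \leq\ n+2+\left\lfloor\frac{n+1}{2}\right\rfloor+\frac{(k-3)(n+1)}{2}
\ \leq\ \frac{k(n+1)}{2}+1 .
\]
Both inequalities must be equalities, so $n=2m-1$ and $N=km+1$. We have $q=m+r$
with $r=\theta/2$, and $\alpha+kq\leq N$ gives $kr\leq1-\alpha$.

Finally $\Lambda>n$, so $w_1,\ldots,w_n$ are pairwise different by
Fact~\ref{f2}. One of them is equal to $w_0$.
\end{proof}

Only a part of $f(w_0)$ lies in $I$, but this part is long enough for a last
reduction. We have
\[
U[\alpha,1]=U[\alpha+d-q,\,1+d-q].
\]
Let $p'=|q-d|$, which is less than $q$ and is not an integer. For
$0\leq s\leq k$, we note that
\begin{equation}\label{int}
\mbox{an interval of length $1-\alpha$ whose right end is congruent to $sr$
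modulo 1 contains an integer.}
\end{equation}

\noindent
\textit{Case 1}: $d=m$. Then $U$ has period $r$ on $[\alpha-r,1]$, an interval of
length greater than $kr$. As $kr\leq1$, this contradicts Fact~\ref{f1}.

\medskip\noindent
\textit{Case 2}: $d>m$. Then $p'\geq1-r\geq2/3$, and $U$ has period $p'$ on
$K=[\alpha,\,1+p']$. For $0\leq s\leq k-1$ we have $K+sq\subseteq I$, because
$1+p'+(k-1)q=1+d+(k-2)q<kq$. So the word $Z$ of Lemma~\ref{fold} is tiled on the
$k$ intervals $K-sp'$. Two consecutive ones meet in $[\alpha-sp',\,1-sp']$, which
contains an integer by~(\ref{int}). Thus $Z$ is tiled on an interval of length
greater than $kp'$. So $p'$ is a skew period, against Fact~\ref{f1}.

\medskip\noindent
\textit{Case 3}: $d<m$. Then $p'>1$, and $U$ has period $p'$ on
$K=[\alpha-p',\,1]$. By Lemma~\ref{fold}, $Z$ is tiled on $K+sp'$ for
$1\leq s\leq k-1$ and, taking $s=k$, on $[\alpha+(k-1)p',\,\alpha+kp']$. Two
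consecutive intervals meet in $[\alpha+sp',\,1+sp']$, which contains an integer
by~(\ref{int}). Thus $Z$ is tiled on $[\alpha,\,\alpha+kp']$, and we get the same
contradiction.

\medskip
Hence $N<k(n+1)/2+1$, that is, $N\leq\ceil{k(n+1)/2}$. This proves
Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{exact}}\label{secProof2}

We keep $f$, $q$ and $(w,U,I)$ from Section~\ref{secUpper}, together with
Fact~\ref{f1}. We have to show that $N\leq\ceil{kn'/2}$. Write $q=d/h$ in lowest
terms, so that $h\geq2$. Two integers are congruent modulo $q$ if and only if they
are congruent modulo $d$.

\begin{fact}\label{f4}
If $d\leq N-2$, then $N\leq\ceil{kn'/2}$.
\end{fact}

\begin{proof}
Let $v=w_1\cdots w_d$. The word $U$ has period $d$ and $U[1,d+1]=f(v)$, so
$U[x,x+1]\in f(A)$ for every integer $x$. As $\Z+q\Z=\frac1h\Z$, the same holds for
every $x\in\frac1h\Z$.

Suppose that two letters of $v$ are equal. Then there are points $x<y<x+q$ of
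$\frac1h\Z$ such that $U[x,x+1]=U[y,y+1]=U[x+q,x+q+1]$. One of $y-x$ and $x+q-y$ is
not an integer, and after renaming we may assume that it is $p=y-x$. Now $U$ has
period $p$ on $[x,y+1]$. Let $Z$ be the $p$-periodic extension of this factor. Then
$Z[z,z+1]\in f(A)$ for all $z\in\frac1h\Z$, so $Z$ is tiled everywhere. Thus $p<q$ is
a skew period, against Fact~\ref{f1}.

So the letters of $v$ are pairwise different, and $d\leq n$. If $h=2$, then $d$ is
odd and $q\leq n'/2$. If $h\geq3$, then $q\leq n/3\leq n'/2$. The prefix of
$v^\omega$ of length $\ceil{kq}$ is shorter than $kd$, so it is $k$-power-free. Its
image starts with a $k$-power of period $q$. By Choice~2,
$N\leq\ceil{kq}\leq\ceil{kn'/2}$.
\end{proof}

\begin{fact}\label{f5}
If $k\geq n+3$, then $d\leq N-2$.
\end{fact}

\begin{proof}
Otherwise $1,\ldots,N-2$ are pairwise incongruent modulo $q$. List the points of
$P=\{1,\ldots,N-2\}+q\Z$ in increasing order, as $(x_i)_{i\in\Z}$. Each factor
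$U[x_i,x_i+1]$ belongs to $f(A)$.

For every $x$, there are at least $\floor{(N-2)/q}\geq k-2\geq n+1$ integers $s$
such that $0\leq x+sq<N-2$. They give distinct points $\floor{x+sq}+1-sq$ of $P$ in
$(x,x+1]$. Hence $x_{i+n+1}\leq x_i+1$ for all $i$.

Among $x_i,\ldots,x_{i+n}$, there are two points $y_i<y'_i$ with
$U[y_i,y_i+1]=U[y'_i,y'_i+1]$. So $U$ has period $\delta_i=y'_i-y_i\leq1$ on
$J_i=[y_i,\,y'_i+1]$. The points $y_i,y'_i,y_{i+1},y'_{i+1}$ lie in an interval of
length 1. Therefore the length of $J_i\cap J_{i+1}$ is
\[
1+\min(y'_i,y'_{i+1})-\max(y_i,y_{i+1})\ \geq\ \delta_i+\delta_{i+1}.
\]
By Proposition~\ref{FW} and induction, $U$ has period
$\gcd(\delta_0,\ldots,\delta_i)$ on $J_0\cup\dots\cup J_i$. For large $i$, this
interval contains a translate of $I$ by a multiple of $q$. So $f(w)$ contains a
$k$-power of period at most 1, against Choice~1.
\end{proof}

Facts~\ref{f4} and~\ref{f5} settle the case $k\geq n+3$. It remains to prove:

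\begin{fact}
If $n=3$, then $N\leq\ceil{3k/2}$.
\end{fact}

\begin{proof}
Suppose $N>\ceil{3k/2}$. Section~\ref{secUpper} gives $N\leq2k$, so $1<q<2$.
Moreover $\Lambda\geq2N/k-1>2$. By Cases~(a) and~(c) of Lemma~\ref{reduc} and by
Fact~\ref{f1}, inner letters at distance 1 or 2 are different. So
$w_1\cdots w_{N-2}$ has period 3. By Fact~\ref{f4}, 3 is not a multiple of $q$.

If $k\geq4$, then $N-2\geq5>3+q$. By Proposition~\ref{FW}, $U$ has period
$\gcd(3,q)<q$, against Choice~1.

So $k=3$, $N=6$, $q>4/3$ and $w=w_0\,abca\,w_5$. Let $\delta=|3-2q|$. As
$U[1,2]=U[4-2q,5-2q]$, the word $U$ has period $\delta$ on an interval of length
$1+\delta$. By Fact~\ref{f1}, $\delta>1/2$. Hence $q=2-\epsilon$ and
$\delta=1-2\epsilon$ with $0<\epsilon<1/4$, and this interval is $[2\epsilon,2]$.
We have $\alpha+(6-\omega)=3\epsilon$. Taking mirror images of $w$ and of the
blocks if necessary, we may assume $\alpha\leq3\epsilon/2$. There are three cases.

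\smallskip\noindent
\textit{Case 1}: $w_0=a$. Then $U[2\epsilon,2]$, of length $1+\delta$, has periods 1
and $\delta$. So $f(a)$ is not primitive and $f(aa)$ contains a cube, although $f$
is cube-free up to 4.

\smallskip\noindent
\textit{Case 2}: $w_0=b$. Then $U[\alpha,1]=U[\alpha+\epsilon,1+\epsilon]$. So $U$ has
period $\epsilon$ on an interval of length at least $1-\epsilon/2>3\epsilon$, against
Fact~\ref{f1}.

\smallskip\noindent
\textit{Case 3}: $w_0=c$. Then $U[\alpha,1]=U[\alpha-\delta,1-\delta]$, so $U$ has
period $\delta$ on $[\alpha-\delta,1]$. This interval overlaps $[2\epsilon,2]$ on
length $\delta$. So $U$ has period $\delta$ on $[\alpha-\delta,2]$, of length at
least $1+2\delta>3\delta$. As $3\delta<2q$, this contradicts Fact~\ref{f1}.
\end{proof}

\section{Proof of Theorem~\ref{cubes}}\label{secProof3}

In this section lengths have their usual meaning. Let $n=2m+1$, where $m\geq48$ is
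a multiple of 6. In view of Theorem~\ref{main}, it is enough to construct a uniform
morphism on $n$ letters that is cube-free up to $3m+2$ but is not cube-free.

\subsection{The morphism}

Consider the involution
\[
\pi=(6\ \ 26)\,(15\ \ 29)\,(32\ \ 40)\,(35\ \ 43)\,(12\ \ 21)
\]
of $\Z/m\Z$. The ten points that it moves are called \textit{shared}. They are at
distance at least 3 from each other, and none of $-3,\ldots,3,8,9$ is shared. A
shared point $i$ is at distance at least 8 from $\pi(i)$, and
$\pi(i)-i\not\equiv\pm1\pmod 6$. Define two permutations by $\rho(i)=\pi(i+6)$ and
$\gamma(i)=\pi(i+3)$.

\begin{fact}\label{perm}
The permutation $\rho$ is an $m$-cycle. All cycles of $\gamma$ have even length.
\end{fact}

\begin{proof}
The cycles of $i\mapsto i+6$ are the six classes modulo 6. The transpositions join
the classes $\{0,2\}$, $\{3,5\}$, $\{2,4\}$, $\{5,1\}$ and $\{0,3\}$. These pairs form
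a spanning tree, so the six cycles merge into one. The cycles of $\gamma$ are
\begin{gather*}
(1,4,\ldots,37,\ 32,\ 43,46,\ldots,m-2),\\
(0,3,26,15,18,12,29,40,\ 35,38,\ldots,m-1,\ 2,5,\ldots,23,\ 6,9,\ 21,24,\ldots,m-3).
\end{gather*}
Their lengths are $m/3$ and $2m/3$.
\end{proof}

The alphabet $B$ consists of letters $b_i$ and $e_i$ ($i\in\Z/m\Z$), which are
pairwise different except that $b_i=b_{\pi(i)}$ and $e_i=e_{\pi(i)}$. The words
$c_i=b_ie_i$ are called \textit{pieces}, and $c_i$ is shared if $i$ is. Let
$F=b_8c_9$. We define a 12-uniform morphism on $m+(m-1)+2=n$ letters by
\[
\begin{array}{rcll}
f(S_i)&=&c_i\,c_{i+1}\,c_{i+2}\,c_{i+3}\,c_{i+4}\,c_{i+5}&(i\in\Z/m\Z),\\
f(T_i)&=&e_{i-3}\,c_{i-2}\,c_{i-1}\,c_i\,c_{\pi(i)+1}\,c_{\pi(i)+2}\,b_{\pi(i)+3}&(i\neq0),\\
f(G)&=&c_0\,F\,c_0\,c_1\,c_2\,b_3,\\
f(G')&=&e_{-3}\,c_{-2}\,c_{-1}\,c_0\,F\,c_0 .
\end{array}
\]
No letter is repeated in a block, apart from the two copies of $c_0$ in $f(G)$ and
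in $f(G')$. Two different blocks have no common prefix of length 3 and no common
suffix of length 3. So $f$ is a ps-morphism.

\begin{fact}
The morphism $f$ is not cube-free.
\end{fact}

\begin{proof}
Let $i_j=\rho^j(0)$ and
\[
X=S_{i_0}\cdots S_{i_{m-1}},\qquad Y=S_{i_0+1}\cdots S_{i_{m-1}+1},\qquad
M=G\,T_{\pi(i_1)}\cdots T_{\pi(i_{m-1})}\,G' .
\]
Let $V=f(X)$. Since $\pi(i_{j+1})=i_j+6$ and $i_m=0$, we have $c_0f(Y)=Vc_0$ and
$f(M)=c_0FVc_0Fc_0$. So the image of $W=S_4XMYS_8$ contains
\[
c_9\,Vc_0\,F\,Vc_0\,F\,Vc_0\,b_8=(c_9Vc_0b_8)^3 .
\]
Each letter of $M$ occurs only once in $W$, and no letter occurs three times in
$S_4X$ or in $YS_8$. Hence $W$ is cube-free.
\end{proof}

\subsection{The cubes in the images}

Let $w$ be a cube-free word and let $u^3$ be a factor of $f(w)$. We prove that
$|w|\geq3m+3$. Let $p=|u|$. By Lemma~\ref{ps}, $p$ is not a multiple of 12.

\begin{fact}
We have $p>12$.
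\end{fact}

\begin{proof}
Suppose $p<12$. The cube contains a block or meets at most two blocks. So some
block has a factor of period $p$ and of length at least $\min(12,3p/2)>p$. This
forces $p=5$, and then three letters are repeated in a block, which is impossible.
\end{proof}

Consequently, every block that meets the middle copy of $u$ lies inside the cube.
The \textit{offset} of an occurrence in $f(w)$ is the position of its first letter
in its block, counted from 0 to 11. We regard $u$ as a circular word, and call
\textit{seam} the cut between its last and first letters. A factor of this
circular word of length at most 4 has three occurrences in the cube at successive
distances $p$, or only two if it straddles the seam. The offsets of these
occurrences form an arithmetic progression modulo 12 with non-zero difference $p$.

In particular, each factor of length 2 of the circular word occurs inside some
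block. So it is either an \textit{ordinary} pair $b_ie_i$ or $e_ib_{i+1}$, or one of
three \textit{special} pairs. The possible offsets of the special pairs are the
following.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
pair & in $f(G)$ & in $f(G')$ & across two blocks\\
\hline
$e_0b_8$ & 1 & 6 & 11\\
$b_8b_9$ & 2 & 7 & 11\\
$e_9b_0$ & 4 & 9 & 11\\
\hline
\end{tabular}
\end{center}

\begin{fact}\label{special}
Either the circular word $u$ has only ordinary pairs, or $u=c_9\,y\,b_8$, where $y$
starts and ends with $c_0$ and has only ordinary pairs. In the second case, the
three copies of $u$ have offsets $10$, $3$ and $8$.
\end{fact}

\begin{proof}
The only non-constant three-term progressions modulo 12 in the rows of the table
are $(1,6,11)$ in the first row, $(11,4,9)$ in the third row, and their reversals.
So $b_8b_9$ can only straddle the seam. Moreover each special pair has an
occurrence inside a block that meets the middle copy of $u$: the middle occurrence
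if there are three, and one of the two otherwise. This block is $f(G)$ or $f(G')$,
and it lies inside the cube. So each special pair belongs to a factor $c_0Fc_0$
whose pair $b_8b_9$ straddles the seam. This gives the form of $u$.

In the second case, the suffix $e_0b_8$ of $u$ has offsets $(1,6,11)$ or $(11,6,1)$.
The latter would give offset 0 to the first occurrence of $b_8b_9$, which is
impossible. The offsets of the copies of $u$ follow.
\end{proof}

A product of pieces with only ordinary pairs describes a walk in $\Z/m\Z$. A shared
piece has unshared neighbours, and we call \textit{context} the factor made of the
piece and one letter on each side. Either the context is $e_{i-1}c_ib_{i+1}$, and
the walk enters and leaves the piece at $i$, or it is $e_{i-1}c_ib_{\pi(i)+1}$, and
the walk \textit{jumps} from $i$ to $\pi(i)$. Different contexts of a walk do not
overlap. The definition of the blocks gives at once:

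\begin{fact}\label{jump}
If a shared piece occurs in $f(w)$ at an offset between 1 and 9, then its context
lies inside a block, and it is a jump if and only if the offset is 5.
\end{fact}

We now treat the two cases of Fact~\ref{special}.

\medskip\noindent
\textit{Case 1}: the circular word $u$ has only ordinary pairs. Then it describes a
closed walk of $p/2$ steps. This walk has a jump, since otherwise $m$ would divide
$p/2$ and 12 would divide $p$. The offsets of the pieces in the cube all have the
same parity.

\smallskip\noindent
\textit{Case 1.a}: these offsets are even. By Fact~\ref{jump}, a piece where the walk
jumps has all its offsets in $\{0,10\}$. So $p\equiv\pm2\pmod{12}$, and the context of
this piece occurs only twice in the cube, that is, it straddles the seam. Hence there
is exactly one jump, say from $i$ to $\pi(i)$. As the walk is closed,
$p/2\equiv i-\pi(i)\pmod m$. This is impossible, since $p/2\equiv\pm1\pmod6$.

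\smallskip\noindent
\textit{Case 1.b}: these offsets are odd. A piece where the walk jumps has all its
offsets in $\{5,11\}$, so $p\equiv6\pmod{12}$. One piece out of three has offsets 5
and 11. By Fact~\ref{jump}, the walk jumps at these pieces whenever they are shared,
and nowhere else. So the points at which it leaves them follow an orbit of $\gamma$,
and this orbit closes after $p/6$ steps. As $p/6$ is odd, this contradicts
Fact~\ref{perm}.

\medskip\noindent
\textit{Case 2}: $u=c_9\,y\,b_8$. Number the pieces of $y$ from 0. The piece number
$l$ has offsets $2l$, $2l+5$ and $2l+10$ modulo 12. If 6 divides $l$, one of them is
5. Otherwise one of them is in $\{2,4,6,8\}$. By Fact~\ref{jump}, the walk jumps at a
shared piece if and only if its number is a multiple of 6. So it leaves the piece
number $6j$ at $\rho^j(0)$.

Since $p\equiv5\pmod{12}$, the last piece of $y$ has number $6j$, where $p=12j+5$ and
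$j\geq1$. This piece is $c_0$, so $\rho^j(0)=0$, and $j\geq m$ by Fact~\ref{perm}. The
cube starts at offset 10, hence
\[
12\,|w|\ \geq\ 10+3p\ \geq\ 36m+25 .
\]
Thus $|w|\geq3m+3$, and Theorem~\ref{cubes} is proved. \qed

\section{Conclusion}

The optimal length $\ell_{k,n}$ is half of the bound of \cite{RW2007}, up to a term
of order $k$. The two bounds of Theorem~\ref{main} differ by $\floor{k/2}$ when $n$
is odd and by $k$ when $n$ is even. For instance, for every odd $n$, the value of
$\ell_{3,n}$ is $(3n+1)/2$ or $(3n+3)/2$, and both cases occur.

Theorems~\ref{exact} and~\ref{cubes} show that neither bound is the exact value for
all pairs $(k,n)$. Outside Theorem~\ref{cubes}, we have not determined $\ell_{k,n}$
when $n\geq4$ and $k\leq n+2$. The morphism of Section~\ref{secProof3} relies on the
fact that the seam of a cube has only two occurrences, and we do not know an analogue
for larger exponents. Is there a constant $k_0$ such that $\ell_{k,n}=\ceil{kn'/2}$
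for all $k\geq k_0$ and all $n\geq3$?

\end{document}
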